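\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Distr}{\mathit{Distr}}
\newcommand{\spt}{\mathit{spt}}
\newcommand{\der}{\mathit{der}}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathrel{\mathcal{R}}}
\newcommand{\calS}{\mathrel{\mathcal{S}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\arrow}[1]{\xrightarrow{#1}}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}_{b}}}
\newcommand{\rb}{\mathrel{\underline{\leftrightarrow}_{rb}}}
\newcommand{\AXp}{\mathit{AX}_{p}}
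\newcommand{\AXpI}{\mathit{AX}^{I}_{p}}
\newcommand{\AXpb}{\mathit{AX}^{b}_{p}}

\title{A Short Completeness Proof for\\ Distribution-Based Branching Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short, self-contained proof of a theorem of Van Glabbeek, Groote and De Vink: their theory $\AXpb$ is sound and complete for rooted branching probabilistic bisimilarity of recursion-free processes with non-deterministic and probabilistic choice. The proof rests on the notion of a basis, i.e.\ a transition-closed set of processes over which distinct distributions are never bisimilar. A process whose transitions end in a basis either extends that basis or is eliminated by one application of an axiom for silent steps. We use neither the completeness theorem for strong probabilistic bisimilarity nor the cancellation law, for which only a topological proof was available. The cancellation law is obtained as a corollary.
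\end{abstract}

\section{Introduction}

In~\cite{GGV26}, Van Glabbeek, Groote and De Vink carry branching bisimilarity~\cite{GW96} over to probability distributions of processes, and axiomatise it for a language with prefixing, non-deterministic choice and probabilistic choice. Their theory $\AXpb$ adds two conditional laws for silent steps, called BP and~G, to the usual laws for strong probabilistic bisimilarity~\cite{BS01,Hen12}. Their main theorem states that $\AXpb$ is sound and complete.

The proof in~\cite{GGV26} removes inert and partially inert transitions by a nested induction, until so-called concrete processes remain. It then shows that strong and branching bisimilarity agree on these, and invokes the completeness theorem for strong probabilistic bisimilarity. The analysis of concrete processes depends on a cancellation law, by which a common component may be dropped from two bisimilar probabilistic choices. That law is the subject of a separate paper~\cite{GGV23}, which derives it from continuity and compactness arguments and asks for a shorter, combinatorial proof.

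In this paper we prove the same theorem, for the same axioms, without these ingredients. We build normal forms in the way one builds a basis of a vector space, by inspecting one candidate at a time. Call a set $B$ of non-deterministic processes a \emph{basis} if it is closed under transitions and bisimilar distributions over~$B$ are equal. For instance, let $a$ and $b$ be distinct visible actions and let $F = b.\partial(\nil) + \tau.\partial(\nil)$. Then $\{\nil,F\}$ is a basis. Consider the candidates
\[
  E_1 = a.\partial(F), \qquad
  E_2 = \tau.\bigl(\partial(F) \oplus_{1/2} \partial(\nil)\bigr), \qquad
  E_3 = F + \tau.\bigl(\partial(F) \oplus_{1/2} \partial(\nil)\bigr).
\]
The first can be added to the basis. The other two cannot, but axiom BP proves $\partial(E_2) = \partial(F) \oplus_{1/2} \partial(\nil)$ and axiom~G proves $\partial(E_3) = \partial(F)$. We show that these three outcomes are the only ones. A single structural induction then rewrites any two processes into distributions over a common basis. If the processes are bisimilar, the two distributions are identical.

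The observation that makes this work is the following. Let $C$ be a transition-closed set, and assign to a distribution $\mu$ the supremum of the probabilities that distributions bisimilar to $\mu$ give to~$C$. This number is an \emph{affine} function of~$\mu$: it is concave because probabilistic choice preserves bisimilarity, and convex because bisimilarity is weakly decomposable. Differences of such functions serve as coordinates with respect to a basis, and all cancelling can be done on coordinates, which are real numbers. We never need the supremum to be attained.

\paragraph{Related work}
The language, the equivalence, the axioms and the theorem are those of~\cite{GGV26}, which builds on~\cite{GGV19}. The basic properties in Sections~\ref{sec-proc} and~\ref{sec-bisim}, the respective roles of BP and~G, and the final passage from probabilistic to non-deterministic processes also have counterparts in~\cite{GGV26}. We prove all that we need of them. What is new, to our knowledge, is Section~\ref{sec-bases} and the completeness argument based on it. Optimising a monotone quantity over bisimilar distributions occurs in~\cite{GGV23} too, where compactness serves to produce an optimal, and hence stable, distribution.

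Composition and decomposition of transitions between distributions go back to~\cite{DGHM09}. Lemma~\ref{lem-statewise} is a form of bisimulation up to convex hull, cf.~\cite{BSS17}. Replacing a state by an equivalent distribution over other states is familiar from decision procedures for weak distribution bisimilarity~\cite{EHKTZ13,SS14}, in particular from the elimination of vanishing states by Schuster and Siegle. Linear invariants are used in~\cite{HKK14} for a different bisimilarity on distributions, without silent steps. The vertex argument in Lemma~\ref{lem-extension} is a polytope version of R{\aa}dstr\"om's cancellation argument for convex sets~\cite{Rad52}.

\bigskip

\noindent
Section~\ref{sec-prelim} fixes notation, and Sections~\ref{sec-proc} and~\ref{sec-bisim} present the processes and their equivalence. Section~\ref{sec-bases} contains the two lemmas on bases that form the heart of the proof. The theorem follows in Section~\ref{sec-compl}, and Section~\ref{sec-concl} closes with some remarks.

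\section{Preliminaries}
\label{sec-prelim}

We view the finitely supported probability distributions on a set~$X$ as vectors in~$\mathbb{R}^X$ and write $\Distr(X)$ for the set they form. The support of $\mu$ is $\spt(\mu)$, the Dirac distribution on $x$ is $\delta(x)$, and $\mu[C] = \sum_{x \in C} \mu(x)$. In a convex combination $\bigoplus_i p_i \mu_i$ the index set is finite and the weights are positive with sum~$1$. We write $\mu \oplus_r \nu$ for $r\mu + (1-r)\nu$. Here $r$ may be $0$ or~$1$, in which case the component of weight zero is ignored.

A map is \emph{affine} if it preserves convex combinations. A relation $\calR$ on distributions is \emph{convex} if $\mu_i \calR \nu_i$ for all~$i$ implies $\bigoplus_i p_i\mu_i \calR \bigoplus_i p_i\nu_i$. The least convex relation containing~$\calR$ is denoted $\cc(\calR)$. It consists of the convex combinations of pairs from~$\calR$.

A \emph{polytope} is the convex hull of a finite, possibly empty, set of vectors. A point $v$ of a polytope~$Z$ is a \emph{vertex} if $v = x \oplus_s y$ with $x,y \in Z$ and $s<1$ implies $v = y$. We use the textbook fact that a polytope is the convex hull of its vertices, and that these belong to every set of which it is the convex hull~\cite[Chapter~2]{Zie95}.

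\section{Processes and transitions}
\label{sec-proc}

Fix a set $\calA$ of actions that contains the silent action~$\tau$.

\begin{definition}[Syntax]
Non-deterministic processes $E \in \calE$, which we also call \emph{states}, and probabilistic processes $P \in \calP$ are generated by
\[
  E ::= \nil \mid \alpha.P \mid E + E
  \qquad\qquad
  P ::= \partial(E) \mid P \oplus_r P
\]
with $\alpha \in \calA$ and $0<r<1$.
\end{definition}

\noindent
A state is built with $+$ from copies of $\nil$ and finitely many terms $\alpha.P$, its \emph{summands}.

\begin{definition}[Operational semantics]
\label{def-sem}
Put $\den{\partial(E)} = \delta(E)$ and $\den{P \oplus_r Q} = \den{P} \oplus_r \den{Q}$.
\begin{itemize}
\item[(a)] We write $E \arrow{\alpha} \rho$, and call $\rho$ an \emph{$\alpha$-target} of~$E$, if $E$ has a summand $\alpha.P$ with $\den{P} = \rho$.
\item[(b)] We write $\mu \arrow{(\alpha)} \mu'$ if $\mu = \bigoplus_i p_i \delta(E_i)$ and $\mu' = \bigoplus_i p_i \rho_i$, where for each~$i$ either $E_i \arrow{\alpha} \rho_i$, or $\alpha = \tau$ and $\rho_i = \delta(E_i)$. In the latter case the index~$i$ \emph{idles}. The $E_i$ need not be distinct. If no index idles, we also write $\mu \arrow{\alpha} \mu'$.
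\item[(c)] The relation $\Rightarrow$ is the reflexive and transitive closure of $\arrow{(\tau)}$.
\end{itemize}
\end{definition}

\noindent
The three clauses that define $\arrow{(\alpha)}$ in~\cite{GGV26} are the cases in which none, all, or some of the indices idle. Note that $\delta(E) \arrow{\alpha} \rho$ iff $\rho$ is a convex combination of $\alpha$-targets of~$E$. Let $T_\alpha(\mu) = \{\mu' \mid \mu \arrow{(\alpha)} \mu'\}$. Thus $T_\alpha(\delta(E))$ is the convex hull of the $\alpha$-targets of~$E$, together with $\delta(E)$ if $\alpha=\tau$.

\begin{lemma}
\label{lem-linear}
Each $T_\alpha(\mu)$ is a polytope, and
$T_\alpha(\bigoplus_i p_i\mu_i) = \{\bigoplus_i p_i\mu_i' \mid \mu_i' \in T_\alpha(\mu_i) \text{ for all } i\}$.
The relations $\arrow{(\alpha)}$ and $\Rightarrow$ are convex.
\end{lemma}

\begin{proof}
Grouping the indices in Definition~\ref{def-sem}b by state shows that $T_\alpha(\mu)$ is the Minkowski sum $\sum_{E \in \spt(\mu)} \mu(E)\, T_\alpha(\delta(E))$, which is a polytope. The equation follows because $pY + qY = (p+q)Y$ for convex~$Y$ and $p,q>0$. It implies that $\arrow{(\alpha)}$ is convex. For $\Rightarrow$, first pad the given sequences of steps with idle steps to make them equally long.
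\end{proof}

\noindent
A set $C \subseteq \calE$ is \emph{closed} if all targets of states in~$C$ lie in $\Distr(C)$. Probability mass cannot leave a closed set~$C$:
\begin{equation}
  \label{eq-mono}
  \mu \arrow{(\alpha)} \mu' \ \text{ or } \ \mu \Rightarrow \mu'
  \qquad\text{implies}\qquad \mu[C] \leq \mu'[C].
\end{equation}
In particular, transitions from $\Distr(C)$ stay within $\Distr(C)$. Let $\der^+(F)$ be the least closed set that contains the supports of all targets of~$F$. Its elements are proper subterms of~$F$, so $F \notin \der^+(F)$. The set $\der(F) = \der^+(F) \cup \{F\}$ is closed as well.

\section{Branching probabilistic bisimilarity}
\label{sec-bisim}

We recall the equivalences of~\cite{GGV26} and derive the few general properties that we need.

\begin{definition}[Branching and rooted branching probabilistic bisimilarity]
\label{def-bisim}
A symmetric relation $\calR$ on $\Distr(\calE)$ is a \emph{bisimulation} if every pair $\mu \calR \nu$ satisfies the following.
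\begin{itemize}
\item[(a)] \emph{Weak decomposability.} If $\mu = \bigoplus_i p_i\mu_i$, then $\nu \Rightarrow \bar\nu = \bigoplus_i p_i\nu_i$ for some $\bar\nu$ and $\nu_i$ with $\mu \calR \bar\nu$ and $\mu_i \calR \nu_i$ for all~$i$.
\item[(b)] \emph{Transfer.} If $\mu \arrow{\alpha} \mu'$, then $\nu \Rightarrow \bar\nu \arrow{(\alpha)} \nu'$ for some $\bar\nu$ and $\nu'$ with $\mu \calR \bar\nu$ and $\mu' \calR \nu'$.
\end{itemize}
The union $\bb$ of all bisimulations is itself a bisimulation. For $P,Q \in \calP$ we write $P \bb Q$ if $\den{P} \bb \den{Q}$. For $E,F \in \calE$ we write $E \rb F$ if each transition $\delta(E) \arrow{\alpha} \mu$ is matched by a transition $\delta(F) \arrow{\alpha} \nu$ with $\mu \bb \nu$, and conversely.
\end{definition}

\noindent
Admitting weights $p_i = 0$ in~(a) yields the same relation $\bb$, since the identity is a bisimulation and can be added to any other. The next lemma reduces both conditions to conditions on states.

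\begin{lemma}
\label{lem-statewise}
Let $\calR$ be a symmetric relation on $\Distr(\calE)$ such that
\begin{itemize}
\item[(D)] if $\mu \calR \nu$, then $\nu \Rightarrow \bigoplus_{E \in \spt(\mu)} \mu(E)\,\nu_E$ for some $\nu_E$ with $\delta(E) \calR \nu_E$, and
\item[(T)] if $\delta(E) \calR \nu$ and $E \arrow{\alpha} \rho$, then $\nu \Rightarrow \bar\nu \arrow{(\alpha)} \nu'$ for some $\bar\nu,\nu'$ with $\delta(E) \calR \bar\nu$ and $\rho \calR \nu'$.
\end{itemize}
Then $\cc(\calR)$ is a bisimulation, and its transfer condition extends to all steps $\mu \arrow{(\alpha)} \mu'$.
\end{lemma}

\begin{proof}
The relation ${\calS} = \cc(\calR)$ is symmetric, and it inherits (D) and~(T) by Lemma~\ref{lem-linear}. Indeed, let $\mu = \bigoplus_j q_j\mu_j$ and $\nu = \bigoplus_j q_j\nu_j$ with $\mu_j \calR \nu_j$. For~(D), take the distributions $\nu_{j,E}$ that (D) gives for these pairs, and let $\nu_E$ be their combination with weights $q_j\mu_j(E)/\mu(E)$. For~(T), note that $\mu = \delta(E)$ forces $\mu_j = \delta(E)$ for all~$j$, and combine the answers of the $\nu_j$ with weights~$q_j$.

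Now let $\mu \calS \nu$, and take the $\nu_E$ from~(D). Given $\mu = \bigoplus_i p_i\mu_i$, put $\nu_i = \bigoplus_{E \in \spt(\mu_i)} \mu_i(E)\,\nu_E$. Then $\nu \Rightarrow \bigoplus_E \mu(E)\,\nu_E = \bigoplus_i p_i\nu_i$, and convexity gives $\mu_i \calS \nu_i$ and $\mu \calS \bigoplus_i p_i\nu_i$. So $\calS$ is weakly decomposable.

Given a step $\mu = \bigoplus_i p_i\delta(E_i) \arrow{(\alpha)} \bigoplus_i p_i\rho_i$ as in Definition~\ref{def-sem}b, we have $\nu \Rightarrow \bigoplus_i p_i\nu_{E_i}$. For each~$i$ there are $\nu_{E_i} \Rightarrow \bar\nu_i \arrow{(\alpha)} \nu_i'$ with $\delta(E_i) \calS \bar\nu_i$ and $\rho_i \calS \nu_i'$: use~(T), or take $\bar\nu_i = \nu_i' = \nu_{E_i}$ if $i$ idles. Combining these with weights~$p_i$ gives the required answer.
\end{proof}

\begin{lemma}
\label{lem-equiv}
The relation $\bb$ is a convex equivalence. Moreover, if $\mu \bb \nu$ and $\mu \Rightarrow \mu'$, then $\nu \Rightarrow \nu'$ for some $\nu' \bb \mu'$.
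\end{lemma}

\begin{proof}
Every bisimulation satisfies (D) and~(T). So Lemma~\ref{lem-statewise} shows that $\cc(\bb) = {\bb}$, and that $\bb$ transfers all steps $\arrow{(\alpha)}$. Iterating this for $\alpha=\tau$ proves the second claim.

Only transitivity remains, for which we check that ${\bb} \circ {\bb}$ is a bisimulation. Let $\mu \bb \nu \bb \eta$. A decomposition or transition of~$\mu$ is answered by $\nu \Rightarrow \bar\nu$, with $\mu \bb \bar\nu$, followed by a decomposition or $(\alpha)$-step of~$\bar\nu$. By the second claim, $\eta \Rightarrow \eta_1$ for some $\eta_1 \bb \bar\nu$. The answer of $\eta_1$ to that decomposition or step of~$\bar\nu$, preceded by $\eta \Rightarrow \eta_1$, is the required answer of~$\eta$.
\end{proof}

\noindent
We use convexity and transitivity of $\bb$ freely from now on. The last lemma of this section will account for the soundness of both silent-step axioms. Write $H \preceq \pi$ if for every transition $H \arrow{\alpha} \rho$ some element of $T_\alpha(\pi)$ is bisimilar to~$\rho$.

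\begin{lemma}
\label{lem-absorb}
Let $H \preceq \pi$. Suppose that (i)~$H \arrow{\tau} \pi$, or (ii)~$\pi = \delta(F)$ and $F \preceq \delta(H)$. Then $\delta(H) \bb \pi$.
\end{lemma}

\begin{proof}
Add the pairs $(\delta(H),\pi)$ and $(\pi,\delta(H))$ to~$\bb$ and apply Lemma~\ref{lem-statewise}. For the first pair, (D) is trivial and (T) follows from $H \preceq \pi$ with $\bar\nu = \pi$. In case~(ii) the second pair is symmetric to the first. In case~(i) it satisfies (D) and~(T) because $\delta(H)$ can move to $\pi$ and then copy~$\pi$.
\end{proof}

\section{Bases}
\label{sec-bases}

In this section we introduce bases, provide them with coordinates, and determine when a basis can be extended by a state. The axioms play no part yet.

\begin{definition}[Basis]
A \emph{basis} is a finite closed set $B \subseteq \calE$ such that $\mu \bb \nu$ implies $\mu = \nu$ for all $\mu,\nu \in \Distr(B)$.
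\end{definition}

\noindent
The empty set is a basis. There is no requirement that a basis represents every process. Nevertheless, every distribution has coordinates with respect to it.

\begin{lemma}[Coordinates]
\label{lem-coord}
For every basis $B$ there is an affine map $L \colon \Distr(\calE) \to \mathbb{R}^B$ such that
\begin{itemize}
\item[(a)] $L\mu = \mu$ for all $\mu \in \Distr(B)$,
\item[(b)] $\mu \bb \nu$ implies $L\mu = L\nu$, and
\item[(c)] $\mu \Rightarrow \mu' \Rightarrow \mu''$ and $\mu \bb \mu''$ imply $L\mu' = L\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For a closed set $C \subseteq B$ and $\mu \in \Distr(\calE)$, define
\[
  m_C(\mu) = \sup\,\{\, \nu[C] \mid \nu \bb \mu \,\}.
\]
This function is constant on bisimilarity classes. By Lemma~\ref{lem-equiv} and~\eqref{eq-mono} it does not decrease along~$\Rightarrow$. Hence $m_C(\mu') = m_C(\mu)$ in the situation of~(c).

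The function $m_C$ is affine. Let $\mu = \bigoplus_i p_i\mu_i$. If $\nu_i \bb \mu_i$ for all~$i$, then $\bigoplus_i p_i\nu_i \bb \mu$, so $m_C(\mu) \geq \sum_i p_i\, m_C(\mu_i)$. Conversely, if $\nu \bb \mu$, then $\nu \Rightarrow \bigoplus_i p_i\nu_i$ with $\nu_i \bb \mu_i$ by weak decomposability. So~\eqref{eq-mono} gives $\nu[C] \leq \sum_i p_i\,\nu_i[C] \leq \sum_i p_i\, m_C(\mu_i)$.

Next, $m_C(\mu) = \mu[C]$ for $\mu \in \Distr(B)$. To see this, let $\nu \bb \mu$ with $p = \nu[C] > 0$, and write $\nu = \nu_1 \oplus_p \nu_2$ with $\nu_1 \in \Distr(C)$. Weak decomposability gives $\mu \Rightarrow \bar\mu = \mu_1 \oplus_p \mu_2$ with $\bar\mu \bb \mu$ and $\mu_1 \bb \nu_1$. Since $\mu$, $\bar\mu$, $\mu_1$ and $\nu_1$ all lie in $\Distr(B)$, we have $\bar\mu = \mu$ and $\mu_1 = \nu_1$. Hence $\mu[C] \geq p$.

Therefore the map given by $(L\mu)(F) = m_{\der(F)}(\mu) - m_{\der^+(F)}(\mu)$, for $F \in B$, has all the stated properties.
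\end{proof}

\noindent
Now we can say exactly what goes wrong when a state cannot be added to a basis. The two alternatives in part~(b) below will correspond to the axioms BP and~G.

\begin{lemma}[Extension]
\label{lem-extension}
Let $B$ be a basis, and let $E$ be a state whose targets all lie in $\Distr(B)$. If $B \cup \{E\}$ is not a basis, then there is a $\nu \in \Distr(B)$ such that
\begin{itemize}
\item[(a)] $E \arrow{\alpha} \rho$ implies $\nu \arrow{(\alpha)} \rho$, and
\item[(b)] either $\delta(E) \arrow{\tau} \nu$, or $\nu = \delta(F)$ for a state $F$ such that $F \arrow{\alpha} \rho$ implies $\delta(E) \arrow{\alpha} \rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $B' = B \cup \{E\}$ is closed, and $E \notin B$. All distributions below lie in $\Distr(B')$. Take $L$ from Lemma~\ref{lem-coord} for the basis~$B$, and put $\nu = L\delta(E)$. On $\Distr(B')$ the map $L$ just substitutes $\nu$ for $\delta(E)$. In particular, for $s<1$ and $\rho \in \Distr(B)$,
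\begin{equation}
  \label{eq-segment}
  L\bigl(\delta(E) \oplus_s \rho\bigr) = \nu \qquad\text{implies}\qquad \rho = \nu.
\end{equation}

As $B'$ is not a basis, there are distinct $\mu_1 \bb \mu_2$ in $\Distr(B')$. From $L\mu_1 = L\mu_2$ we see that they cannot agree at~$E$, say $p = \mu_1(E) > \mu_2(E)$. Splitting off the component $\delta(E)$ of $\mu_1$, weak decomposability gives $\mu_2 \Rightarrow \xi \oplus_p \zeta$ with $\xi \bb \delta(E)$. By~\eqref{eq-mono} for~$B$, the probability of $E$ does not increase along this transition, so $\xi(E)<1$. Since $L\xi = \nu$, it follows from~\eqref{eq-segment} that $\nu \in \Distr(B)$ and
\[
  \delta(E) \;\bb\; \xi \;=\; \delta(E) \oplus_t \nu \qquad \text{for some } t<1.
\]

(a) Fix $\alpha$. Let $Y = T_\alpha(\nu) \subseteq \Distr(B)$, and let the polytope $Z$ be the convex hull of $Y$ and the $\alpha$-targets of~$E$. Then $L$ maps $T_\alpha(\delta(E))$ into~$Z$, because it fixes the targets of~$E$ and, for $\alpha=\tau$, sends $\delta(E)$ to $\nu \in Y$.

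Let $E \arrow{\alpha} \rho$. This transition is answered by $\xi \Rightarrow \bar\xi \arrow{(\alpha)} \xi'$ with $\bar\xi \bb \delta(E)$ and $\xi' \bb \rho$. By \eqref{eq-mono} and~\eqref{eq-segment}, $\bar\xi = \delta(E) \oplus_s \nu$ for some $s \leq t < 1$. By Lemma~\ref{lem-linear}, $\xi' = \eta \oplus_s y$ with $\eta \in T_\alpha(\delta(E))$ and $y \in Y$. Applying $L$ gives
\[
  \rho = L\eta \oplus_s y \qquad\text{with } L\eta \in Z,\ y \in Y,\ s<1.
\]
So if $\rho$ is a vertex of~$Z$, then $\rho = y \in Y$. Thus all vertices of $Z$ lie in the convex set~$Y$. Hence $Z = Y$, which proves~(a).

(b) Assume that $\delta(E) \arrow{\tau} \nu$ does not hold. We first show that
\begin{equation}
  \label{eq-stable}
  \delta(E) \Rightarrow \eta \ \text{ and } \ \eta \bb \delta(E) \qquad\text{imply}\qquad \eta = \delta(E).
\end{equation}
Otherwise, the first step that leaves $\delta(E)$ leads to a distribution $\delta(E) \oplus_s \rho$ with $s<1$ and $\delta(E) \arrow{\tau} \rho$. By Lemma~\ref{lem-coord}c its image under $L$ is~$\nu$. Then $\rho = \nu$ by~\eqref{eq-segment}, against the assumption.

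Choose $F \in \spt(\nu)$ and split off the component $\delta(F)$ of~$\xi$. By~\eqref{eq-stable}, $\delta(E)$ answers this decomposition without moving. Every component of $\delta(E)$ equals $\delta(E)$, so $\delta(E) \bb \delta(F)$, and hence $\nu = L\delta(E) = L\delta(F) = \delta(F)$.

Finally, let $F \arrow{\alpha} \rho$. Again by~\eqref{eq-stable}, the answer has the form $\delta(E) \arrow{(\alpha)} \eta$ with $\eta \bb \rho$. So $L\eta = \rho$, and therefore $\eta(E) + \eta(F) = \rho(F) = 0$, as $F \notin \der^+(F)$. Thus $\eta(E) = 0$. This means that $\eta = L\eta = \rho$ and that no index of the step idles, i.e.\ $\delta(E) \arrow{\alpha} \rho$.
\end{proof}

\section{Soundness and completeness of the axiomatisation}
\label{sec-compl}

Table~\ref{tab-axioms} lists the axioms of~\cite{GGV26}. Equations are derived by reflexivity, symmetry, transitivity and closure under the operators.

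\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ll|}
\hline
A1 & $E+F = F+E$ \\
A2 & $(E+F)+G = E+(F+G)$ \\
A3 & $E+E = E$ \\
A4 & $E+\nil = E$ \\
\hline
P1 & $P \oplus_r Q = Q \oplus_{1-r} P$ \\
P2 & $P \oplus_r (Q \oplus_s R) = (P \oplus_{\bar r} Q) \oplus_{\bar s} R$, \ where $r = \bar r\bar s$ and $(1-r)(1-s) = 1-\bar s$ \\
P3 & $P \oplus_r P = P$ \\
\hline
C & $\alpha.P + \alpha.Q = \alpha.P + \alpha.(P \oplus_r Q) + \alpha.Q$ \\
\hline
BP & if $E \sqsubseteq P$ then $\partial(E + \tau.P) = P$ \\
G & if $E \sqsubseteq \partial(F)$ then $\partial(E+F) = \partial(F)$ \\
\hline
I1 & $\alpha.P \sqsubseteq \partial(E + \alpha.P)$ \\
I2 & $\tau.\partial(E) \sqsubseteq \partial(E)$ \\
I3 & $\tau.(\partial(E+\tau.P) \oplus_r P) \sqsubseteq \partial(E+\tau.P)$ \\
I4 & if $\alpha.P_1 \sqsubseteq Q_1$ and $\alpha.P_2 \sqsubseteq Q_2$ then $\alpha.(P_1 \oplus_r P_2) \sqsubseteq Q_1 \oplus_r Q_2$ \\
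I5 & if $E_1 \sqsubseteq P$ and $E_2 \sqsubseteq P$ then $E_1+E_2 \sqsubseteq P$ \\
I6 & $\nil \sqsubseteq P$ \\
\hline
\end{tabular}
\caption{The axioms of Van Glabbeek, Groote and De Vink}
\label{tab-axioms}
\end{table}

\begin{definition}[The theories]
The theory $\AXp$ consists of A1--A4, P1--P3 and~C. The theory $\AXpI$ derives inclusions $E \sqsubseteq P$ by I1--I6 and by replacing either side with an $\AXp$-provably equal process. The theory $\AXpb$ extends $\AXp$ with BP and~G, whose premises must be derived in~$\AXpI$.
\end{definition}

\begin{lemma}[Soundness]
\label{lem-sound}
If $\AXpb \vdash E = F$ then $E \rb F$, and if $\AXpb \vdash P = Q$ then $P \bb Q$.
\end{lemma}

\begin{proof}
Both relations are equivalences by Lemma~\ref{lem-equiv}. The operator $\oplus_r$ respects them by convexity, prefixing by definition, and $\partial$ by Lemma~\ref{lem-absorb}(ii). By convexity, it suffices in the definition of $E \rb F$ to match the targets of $E$ and $F$ rather than all their convex combinations. So $+$ respects $\rb$ too. For the two sides of A1--A4 and~C the Dirac distributions have the same transitions, and the two sides of P1--P3 denote the same distribution. Hence $\AXp$ is sound.

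We claim that $\AXpI \vdash E \sqsubseteq P$ implies $E \preceq \den{P}$. For I1--I3, I5 and I6 this is immediate from the definitions, and for I4 it follows from Lemma~\ref{lem-linear} and convexity of~$\bb$. Replacing $E$ by an $\AXp$-equal state $F$ is harmless: each $\alpha$-target of $F$ is bisimilar to a convex combination of $\alpha$-targets of~$E$, and $T_\alpha(\den{P})$ is convex. Replacing $P$ is harmless because, if $\AXp \vdash P = Q$, the sets $T_\alpha(\den{P})$ and $T_\alpha(\den{Q})$ meet the same bisimilarity classes. This follows by induction on the derivation of $P=Q$. It is trivial for P1--P3 and the equivalence rules. Closure under $\oplus_r$ preserves it by Lemma~\ref{lem-linear}. If $\partial(E) = \partial(F)$ is inferred from $E = F$, it holds because $E \rb F$ and $\delta(E) \bb \delta(F)$.

Given the claim, BP is sound by Lemma~\ref{lem-absorb}(i) with $H = E+\tau.P$ and $\pi = \den{P}$, and G is sound by Lemma~\ref{lem-absorb}(ii) with $H = E+F$.
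\end{proof}

\noindent
The axioms P1--P3 are the laws of barycentric algebra~\cite{Sto49}, and they prove $P = Q$ whenever $\den{P} = \den{Q}$. Indeed, P1 and P2 reorder and rebracket the components $\partial(E)$ of a term, and P3 merges equal ones, so both terms can be rewritten to the same repetition-free list of states with the same weights. We may therefore write a distribution in place of any probabilistic process that denotes it. With this convention, transitions translate into derivations as follows.

\begin{lemma}
\label{lem-derive}
\begin{itemize}
\item[(a)] If $\delta(E) \arrow{\alpha} \rho$, then $\AXp \vdash E = E + \alpha.\rho$.
\item[(b)] If $\nu \arrow{(\alpha)} \rho$ for every transition $E \arrow{\alpha} \rho$, then $\AXpI \vdash E \sqsubseteq \nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set of all $\rho$ for which the equation is provable contains the $\alpha$-targets of~$E$ by A1--A3, and it is convex by~C.

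(b) By I5 and I6 it suffices to derive $\alpha.\rho \sqsubseteq \nu$ from $\nu \arrow{(\alpha)} \rho$. Write $\nu = \bigoplus_i p_i\delta(F_i)$ and $\rho = \bigoplus_i p_i\rho_i$ as in Definition~\ref{def-sem}b. We obtain $\alpha.\rho_i \sqsubseteq \partial(F_i)$ from I2 if $i$ idles, and from I1 and part~(a) otherwise. Repeated use of I4 combines these inclusions.
\end{proof}

\noindent
The extension lemma now provides normal forms.

\begin{lemma}[Normal forms]
\label{lem-normal}
For every $P \in \calP$ and every basis $B$ there are a basis $B' \supseteq B$ and a distribution $\mu \in \Distr(B')$ such that $\AXpb \vdash P = \mu$.
\end{lemma}

\begin{proof}
We use induction on the size of~$P$. For $P_1 \oplus_r P_2$, apply the induction hypothesis to $P_1$ and then, with the enlarged basis, to~$P_2$.

For $\partial(E_0)$, apply it in turn to the processes $P_i$ in the summands $\alpha_i.P_i$ of~$E_0$. This gives a basis $B_1 \supseteq B$ and a state~$E$, with all targets in $\Distr(B_1)$, such that $\AXpb \vdash E_0 = E$. If $B_1 \cup \{E\}$ is a basis, take it for $B'$ and let $\mu = \delta(E)$.

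Otherwise take $B' = B_1$, and let $\nu \in \Distr(B_1)$ be given by Lemma~\ref{lem-extension}. Then $\AXpI \vdash E \sqsubseteq \nu$ by Lemma~\ref{lem-derive}b. If $\delta(E) \arrow{\tau} \nu$, then Lemma~\ref{lem-derive}a and BP yield
\[
  \AXpb \vdash \partial(E) = \partial(E + \tau.\nu) = \nu .
\]
If not, then $\nu = \delta(F)$, and by Lemma~\ref{lem-derive}a the state $E$ provably absorbs each summand of~$F$. Hence $\AXp \vdash E = E+F$, and G yields
\[
  \AXpb \vdash \partial(E) = \partial(E+F) = \partial(F) = \nu .
\]
In both cases $\mu = \nu$ is as required.
\end{proof}

\begin{theorem}[$\AXpb$ is sound and complete]
\label{thm-main}
For all $P,Q \in \calP$ and all $E,F \in \calE$,
\[
  P \bb Q \ \text{ iff } \ \AXpb \vdash P = Q,
  \qquad\text{and}\qquad
  E \rb F \ \text{ iff } \ \AXpb \vdash E = F .
\]
\end{theorem}

\begin{proof}
Soundness is Lemma~\ref{lem-sound}. Let $P \bb Q$. Starting from the empty basis, two applications of Lemma~\ref{lem-normal} give a basis $B$ and $\mu,\nu \in \Distr(B)$ with $\AXpb \vdash P = \mu$ and $\AXpb \vdash Q = \nu$. By soundness $\mu \bb \nu$, so $\mu = \nu$. Hence $\AXpb \vdash P = Q$.

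Let $E \rb F$. For each summand $\alpha.Q$ of $F$ there is a transition $\delta(E) \arrow{\alpha} \rho$ with $\rho \bb \den{Q}$. By Lemma~\ref{lem-derive}a and the case just proved, $\AXpb \vdash E = E + \alpha.\rho = E + \alpha.Q$. Doing this for all summands gives $\AXpb \vdash E = E+F$. By symmetry $\AXpb \vdash F = F+E$, and so $\AXpb \vdash E = F$.
\end{proof}

\noindent
The cancellation law of~\cite{GGV23}, on which the earlier proof depends, follows from the same normal forms.

\begin{corollary}[Cancellativity]
If $\mu \oplus_r \nu \bb \mu' \oplus_r \nu'$ with $r>0$, and $\nu \bb \nu'$, then $\mu \bb \mu'$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem-normal} and~\ref{lem-sound} we may replace the four distributions by bisimilar ones over a single basis. There bisimilarity is equality of vectors, for which the claim is clear.
\end{proof}

\section{Concluding remarks}
\label{sec-concl}

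We have proved the soundness and completeness of $\AXpb$ by growing a basis one state at a time. Beyond elementary properties of bisimilarity, the argument consists of Lemmas~\ref{lem-coord} and~\ref{lem-extension} and one structural induction. It also gives the cancellation law a short proof without topology, in response to the question in~\cite{GGV23}. All that is used of real analysis is that a non-empty bounded set of reals has a supremum. As a small by-product, axiom I3 is redundant: it is an instance of Lemma~\ref{lem-derive}b, whose proof does not use it.

The absence of recursion matters in the induction of Lemma~\ref{lem-normal} and in the fact that $F \notin \der^+(F)$. In contrast, the proof that the functions $m_C$ are affine does not depend on it. These functions may therefore be of use for the extension with recursion proposed in~\cite{GGV26}, which we have not addressed.

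\end{document}
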